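\documentclass[12pt]{amsart}
\usepackage[a4paper,textwidth=450pt,textheight=675pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\O{\mathcal O}
\newcommand\PP{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\sfZ{\mathsf Z}
\newcommand\SU{\mathrm{SU}}
\newcommand\VW{\mathrm{VW}}
\newcommand\rk{\operatorname{rk}}
\newcommand\ch{\operatorname{ch}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\Hilb{\operatorname{Hilb}}
\newcommand\Gr{\operatorname{Gr}}

\begin{document}
\title[Brill-Noether duality and $S$-duality]{Brill-Noether duality and $S$-duality for $K3$ surfaces}
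\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang-Kool computed the $\SU(r)/\Z_r$ Vafa-Witten partition function of a $K3$ surface for prime $r$ and deduced $S$-duality. Their calculation rests on the theorem that moduli spaces of twisted and untwisted sheaves deform to Hilbert schemes. We compute the contribution of every non-zero flux by one direct argument, which does not use that theorem. After an arbitrarily small deformation, the flux lifts to an ample class of prescribed square in the chamber of the given polarization. A count of Grassmannians then takes us from rank $r$ to rank $1$. The remaining term is Tanaka-Thomas's $\SU(r)$ partition function with $c_1=0$, which we quote.
\end{abstract}
\maketitle

\section{Introduction}

C.~Vafa and E.~Witten \cite{VW} predicted that the transformation $\tau\mapsto-1/\tau$ exchanges the partition functions of twisted $N=4$ Yang-Mills theory for the gauge groups $\SU(r)$ and $\SU(r)/\Z_r$. For projective surfaces, the first partition function was defined by Y.~Tanaka and R.P.~Thomas \cite{TT1,TT2}. The second was defined for prime $r$ by Y.~Jiang and M.~Kool \cite{JK}, who also proved the prediction for $K3$ surfaces. See \cite{Jia,JTs} for an approach through gerbes. In this paper we simplify the proof of the Jiang-Kool theorem.

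Throughout, $S$ is a complex projective $K3$ surface and $r$ is a prime number. We write $\Lambda:=H^2(S,\Z)$ and identify $H^2(S,\mu_r)$ with $\Lambda/r\Lambda$. Its elements $w$ are called fluxes. Since $\Lambda$ is even, $w^2/2\in\Z/r\Z$ is well-defined. We put
$$
\zeta:=e^{2\pi i/r},\qquad q:=e^{2\pi i\tau},\qquad \Delta(q):=q\prod_{n\geq1}(1-q^n)^{24}.
$$

\subsection*{$\SU(r)/\Z_r$ partition function}
Let $\xi\in\Lambda$ be a lift of $w$, chosen algebraic if possible. This is possible exactly when $w$ has trivial Brauer class. For a polarization $H$ and $n\in\Z$, one considers rank $r$ trace-free Higgs pairs with Chern classes $\xi,n$. When the Brauer class is non-trivial, the sheaves are twisted, and so are their Chern classes (Section \ref{sec:tw}). We replace $n$ by half the virtual dimension of the moduli space of sheaves,
\begin{equation}\label{d}
d:=rn-\tfrac12(r-1)\xi^2-(r^2-1).
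\end{equation}
It runs through all integers congruent to $1+w^2/2$ modulo $r$. Let $\VW_w(d)$ be the count of these Higgs pairs by virtual $\C^*$-localization; for $w=0$ it is defined with Joyce-Song pairs. The definitions of \cite{TT1,TT2,JK} read
$$
\sfZ_w(q):=\sum_{d\equiv1+w^2/2}\VW_w(d)\,q^{\frac{d-1}r},\qquad
\sfZ^{\SU(r)}_{c_1}:=\frac1r\sfZ_{[c_1]},\qquad
\sfZ^{\SU(r)/\Z_r}_{c_1}:=\sum_{w}\zeta^{w\cdot c_1}\sfZ_w,
$$
where $c_1\in\Lambda$ is algebraic. As in \cite{JK}, for each $w,d$ we take $H$ \emph{generic}. For $w=0$, this is meant in the sense of \cite[Eqn.~(2.4)]{TT2}. For $w\neq0$ with trivial Brauer class, it means that $H$ lies on no wall (Section \ref{sec:tw}). For non-trivial Brauer class, every $H$ is allowed.

\subsection*{$\SU(r)$ partition function}
The term $w=0$ is, by definition, $r$ times the $\SU(r)$ partition function with trivial determinant. It was determined by Tanaka-Thomas \cite{TT2} using a theorem of Maulik-Thomas \cite{MT}, and a later proof appears in \cite{Tho}:
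\begin{equation}\label{TT}
\sfZ_0(q)=\frac1{r^2}\Delta(q^r)^{-1}+\frac1r\sum_{j=0}^{r-1}\Delta(\zeta^jq^{\frac1r})^{-1}.
\end{equation}
Like \cite{JK}, we take \eqref{TT} as given and do not reprove it. It is the only evaluation of Vafa-Witten invariants that we quote. We also use L.~G\"ottsche's formula \cite{Got}
\begin{equation}\label{Got}
\sum_{d\geq0}e(\Hilb^d(S))\,q^{d-1}=\Delta(q)^{-1}.
\end{equation}

\subsection*{$K3$ surfaces}
We prove the following two results, which are \cite[Thms.~1.4, 1.5]{JK}.

\begin{theorem}[Jiang-Kool]\label{main}
Let $S$ be a $K3$ surface and $r$ a prime. For generic polarizations and all $w\in H^2(S,\mu_r)$,
$$
\sfZ_w(q)=\frac{\delta_{w,0}}{r^2}\Delta(q^r)^{-1}+\frac1r\sum_{j=0}^{r-1}\zeta^{-jw^2/2}\,\Delta(\zeta^jq^{\frac1r})^{-1}.
$$
\end{theorem}

\begin{theorem}[Jiang-Kool]\label{Sdual}
In the same setting, let $c_1\in\Lambda$ be algebraic. Both partition functions are holomorphic in $\tau$ on the upper half plane, and\footnote{This is \cite[Conj.~1.2]{JK} for $e(S)=24$. The constant $r^{-11}$ displayed in \cite[Sect.~3.4]{JK} is the one for $\sfZ_{[c_1]}=r\sfZ_{c_1}^{\SU(r)}$.}
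$$
\sfZ^{\SU(r)}_{c_1}(-1/\tau)=(r\tau)^{-12}\,\sfZ^{\SU(r)/\Z_r}_{c_1}(\tau).
$$
\end{theorem}

For $w\neq0$, the invariant $\VW_w(d)$ is the Euler characteristic of a smooth moduli space, and the task is to compute it. Jiang-Kool quote the fact that this space is deformation equivalent to $\Hilb^d(S)$. In the twisted case this is a theorem of K.~Yoshioka \cite[Thm.~3.16]{Yos3}, proved by reduction to the untwisted case. The proofs of the untwisted case known to us move globally through moduli spaces of $K3$ surfaces. They use elliptic $K3$ surfaces together with birational hyperk\"ahler geometry, chains of reflections and Fourier-Mukai transforms, or Bridgeland wall-crossing \cite{OG,Huy1,Yos1,Yos2,Bot}.

Our argument is local and treats all $w\neq0$ at once. Its main point is Proposition \ref{lift}: after an \emph{arbitrarily small} deformation of $(S,H)$, the flux $w$ lifts to an ample class $L$ such that
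$$
L^2=2(d-1+r)\quad\text{and no wall separates $H$ from $L$.}
$$
The Mukai vector is then $(r,L,1)$, and we can pass to a surface with $\Pic=\Z L$. There, a count of sections shows that $(r,L,1)$ gives the same Euler characteristic as $(1,L,r)$, whose moduli space is $\Hilb^d$. Besides the existence of moduli spaces and textbook facts on stable sheaves, this requires only the local Torelli theorem. We obtain the Euler characteristic, which is all that is needed, but not the deformation type.

\begin{remark}
Several ingredients are borrowed. Removing a Brauer class by deformation is an idea of Yoshioka \cite{Yos3}; see \cite{BGJK} for general surfaces. Comparing with a Hilbert scheme in Picard rank one goes back to \cite{GH,Yos1}. The openness used in Proposition \ref{lift} is M.~Green's density argument, and density of Noether-Lefschetz loci of fixed type is known \cite{MM,MP}. The duality and the Grassmannian fibrations of Section \ref{sec:BN} are due to Markman, Yoshioka, and Kawai-Yoshioka \cite{Mar,Yos1,KY}; we prove what we use. What we add is the choice of $L$, which removes all the steps between these ingredients.
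\end{remark}

\section{Moduli space}

In this section, we fix $w\neq0$ and an integer $d\equiv1+w^2/2 \bmod r$.

\subsection{Twisted sheaves and walls}\label{sec:tw}

We use the language of \cite{Yos3}. Let $p:Y\to S$ be a $\PP^{r-1}$-bundle with class $w(Y)=w$, and let $G$ be the non-trivial extension of $T_{Y/S}$ by $\O_Y$. A $Y$-sheaf is a coherent sheaf on $Y$ which, analytically locally over $S$, has the form $p^*F\otimes\O(1)$. An example is $G$. Stability and slope of a $Y$-sheaf $E$ are defined using the Hilbert polynomial of $p_*(E\otimes G^\vee)$. Serre duality on $S$ gives $\Ext^2_Y(E,E)\cong\Hom_Y(E,E)^*$, so
\begin{equation}\label{trace}
\operatorname{tr}:\Ext^2_Y(E,E)\stackrel{\sim}{\longrightarrow}H^2(Y,\O_Y)\cong\C\qquad\text{if $E$ is simple of positive rank.}
\end{equation}

Let $M_Y^H(d)$ be the projective moduli space \cite[Thm.~2.1]{Yos3} of semistable $Y$-sheaves with
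$$
\rk E=r,\qquad c_1(E)=c_1(G),\qquad \chi(E,E)=2-2d.
$$
By Riemann-Roch and \eqref{d}, these conditions are equivalent to the condition $e^{\xi/r}\ch_G(E)=(r,\xi,\frac12\xi^2-n)$ imposed in \cite{JK}.

\begin{definition}
We call $(S,H,Y)$ \emph{admissible} if $G$ is simple and all points of $M_Y^H(d)$ are stable.
\end{definition}

\subsection*{Non-trivial Brauer class}
In this case a bundle $Y$ is part of the definition of $\VW_w(d)$. The Brauer class has order $r$. Taking determinants shows that it is killed by the rank of any $Y$-sheaf, so all ranks are multiples of $r$. Hence torsion free $Y$-sheaves of rank $r$, including $G$, are stable. Thus $(S,H,Y)$ is admissible for all $H$ and $Y$.

\subsection*{Trivial Brauer class}
Let $\xi$ be an algebraic lift of $w$. Write $M_S^H(\xi,d)$ for the moduli space of semistable sheaves $F$ on $S$ of rank $r$ with $c_1(F)=\xi$ and $\chi(F,F)=2-2d$. A \emph{wall} is a hyperplane $D^\perp$, where $D\in\Pic(S)$ and
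$$
-C\leq D^2<0,\qquad C:=\tfrac12r^2(d+r^2-1).
$$
Since $w\neq0$ and $r$ is prime, $rc_1(F')-\rk(F')\xi\neq0$ whenever $0<\rk F'<r$. Therefore \cite[Thm.~4.C.3, Lem.~4.C.5]{HL} give the following. If $H$ lies on no wall, then $\mu_H$-semistable sheaves with these invariants are $\mu_H$-stable. If the segment between two polarizations $H,H'$ meets no wall, then
\begin{equation}\label{chamber}
M_S^H(\xi,d)=M_S^{H'}(\xi,d).
\end{equation}

Every $Y$ with $w(Y)=w$ is the bundle of lines in a vector bundle $V$ \cite[Lems.~1.2, 1.4]{Yos3}, and after a twist $c_1(V)=\xi$. Then $G=p^*V\otimes\O(1)$, and $F\mapsto p^*F\otimes\O(1)$ identifies sheaves on $S$ with $Y$-sheaves, preserving $\mu$-(semi)stability. So for $H$ on no wall,
\begin{equation}\label{untwist}
M_Y^H(d)\cong M_S^H(\xi,d).
\end{equation}
On any surface, $\mu$-stable bundles of given rank and determinant exist \cite[Thm.~5.2.5]{HL}. Choosing $V$ to be one of them makes $(S,H,Y)$ admissible.

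\subsection{Small deformations}

Embed $S$ by a multiple of $H$, and let $\{S_t\}_{t\in B}$ be the family over a neighbourhood $B$ of $0=[S]$ in the Hilbert scheme. On a small analytic ball $U\subset B$ around $0$, we identify $H^2(S_t,\Z)$ with $\Lambda$. The period of $S_t$ is the positive plane $P_t\subset H^\perp\subset\Lambda_\R$ spanned by the real and imaginary parts of a holomorphic $2$-form. The base is smooth and, by local Torelli, $t\mapsto P_t$ is an \emph{open} map from $U$ to the space of positive planes in $H^\perp$ \cite[Chs.~5, 6]{Huy2}.

\begin{lemma}\label{deform}
Let $(S,H,Y)$ be admissible. For all $t\in U$ close to $0$, there is a $\PP^{r-1}$-bundle $Y_t\to S_t$ with $w(Y_t)=w$ and $e(M_{Y_t}^H(d))=e(M_Y^H(d))$.
\end{lemma}

\begin{proof}
The obstructions to deforming $Y$ along with $S$ lie in the trace-free part of $\Ext_Y^2(G,G)$, which is zero by \eqref{trace}. So, after replacing $B$ by an \'etale neighbourhood of $0$, the bundle $Y$ extends to a family $\{Y_t\}$. The spaces $M^H_{Y_t}(d)$ are the fibres of a projective morphism $\mathcal M\to B$ (\cite[Thm.~2.1, Rem.~2.1]{Yos3}; see also \cite[Thm.~4.7]{Sim}).

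This morphism is smooth at each $[E]\in M_Y^H(d)$, by S.~Mukai's argument \cite{Muk}. Indeed, $E$ is stable, and its deformations remain $Y$-sheaves \cite[Lem.~1.5]{Yos3}. The trace of an obstruction to extending $E$ is the obstruction to extending its determinant. The latter vanishes, because $\det E\cong\det G$ extends over the family, uniquely to each order since $H^1(Y,\O_Y)=0$. By \eqref{trace}, the obstruction itself vanishes. Hence $\mathcal M\to B$ is smooth and proper over a neighbourhood of $0$, and nearby fibres are diffeomorphic.
\end{proof}

\subsection{Lifting the flux}

We obtain $L$ by pushing a lift of $w$ far in an isotropic direction. This keeps its square fixed and makes $H\cdot L$ large.

\begin{proposition}\label{lift}
Suppose $d\geq0$ and let $k:=d-1+r$. However small $U$ is, there exist $t\in U$ and a primitive ample class $L\in\Pic(S_t)$ such that $[L]=w$, $L^2=2k$, and the segment $[H,L]$ meets no wall on $S_t$.
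\end{proposition}

\begin{proof}
Let $\Omega\subset\Lambda_\R\setminus\R H$ be the cone of classes orthogonal to $P_t$ for some $t\in U$. It is open. Indeed, if $x\in\Omega$ is orthogonal to $P_t$, then $\langle H,x\rangle$ is non-degenerate by the Hodge index theorem. For $x'$ near $x$, the projection of $P_t$ to $\langle H,x'\rangle^\perp$ is a positive plane near $P_t$, so it is the period of a point of $U$.

\emph{Step 1: the square.} As $w\neq0$, it has a primitive lift. A primitive vector of the $K3$ lattice can be written $u+lu'$, where $u,u'$ is a standard basis of a hyperbolic plane in $\Lambda$ \cite[Sect.~14.1]{Huy2}. Here $l\equiv w^2/2\equiv k \bmod r$, so $\xi:=u+ku'$ is a primitive lift of $w$ of square $2k>0$. For any isotropic $f\in\Lambda\cap\xi^\perp$ and $N\in\Z$, the vector
\begin{equation}\label{move}
\xi+Nrkf
\end{equation}
is again a lift of square $2k$. It is primitive, since a prime dividing it divides $k$, and hence $\xi$.

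\emph{Step 2: the direction.} The lattice $\Lambda\cap\xi^\perp$ contains an isotropic vector. By projection from that point of the quadric, rational vectors are dense in the real isotropic cone of $\xi^\perp$. In particular, rational isotropic vectors span $\xi^\perp$, so one of them is not orthogonal to $P_0$. Using it in \eqref{move}, we replace $\xi$ by a lift whose component in $P_0$ has square greater than $2k$. The $(1,1)$-component of $\xi$ now has negative square, so $\xi^\perp\cap H^{1,1}(S,\R)$ has signature $(1,18)$.

Take an isotropic vector in this space which is positive on $H$. It lies in $\Omega$. It does not lie in $\langle H,\xi\rangle$, whose only $(1,1)$-classes are the multiples of $H$. Approximating and rescaling, we find $f\in\Lambda\cap\Omega$ with
$$
f^2=f\cdot\xi=0,\qquad f\cdot H>0,\qquad H,\xi,f\ \text{ linearly independent}.
$$
Fix an integer $c>0$ such that all vectors of $\Lambda\cap\langle H,\xi,f\rangle$ have coordinates in $\frac1c\Z$ with respect to $H,\xi,f$.

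Let $L:=\xi+Nrkf$ with $N\gg0$. Then $L\in\Omega$, because $\Omega$ is an open cone, and $m:=H\cdot L$ tends to infinity with $N$. Choose $t\in U$ such that $P_t$ is very general among the positive planes in $\langle H,L\rangle^\perp$. Then $\Pic(S_t)_\Q=\Q H\oplus\Q L$.

\emph{Step 3: the walls.} Let $0\neq D\in\Pic(S_t)$ be orthogonal to a point of $[H,L]$. Since $H^2,L^2,m$ are positive, up to sign we have $D=xH-yL$ with $x,y>0$. By the choice of $c$, we have $x,y\geq1/c$. For large $m$, this gives
$$
D\cdot L-D\cdot H=x(m-H^2)+y(m-2k)\geq\frac{2m-H^2-2k}c>0.
$$
Since $D$ vanishes somewhere on the segment, it follows that $D\cdot H\leq0\leq D\cdot L$. Therefore
$$
-D^2=y\,(D\cdot L)-x\,(D\cdot H)\geq\frac{D\cdot L-D\cdot H}c\geq\frac{2m-H^2-2k}{c^2}.
$$
For large $N$, the right hand side exceeds both $C$ and $2$. So no wall meets $[H,L]$. Moreover, $D$ cannot be the class of an irreducible curve, as such classes have square $\geq-2$. Every irreducible curve is positive on $H$, and hence on $L$. Thus $L$ is ample by the Nakai-Moishezon criterion.
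\end{proof}

\section{Virtual invariants}

\subsection{Brill-Noether duality}\label{sec:BN}

In this subsection, $S$ is a $K3$ surface with $\Pic(S)=\Z L$ and $L$ ample. Define the degree of a sheaf by $c_1(E)=\deg(E)L$. For $a,b\geq1$, let $M(a,b)$ be the moduli space of $\mu$-stable torsion free sheaves with Mukai vector $(a,L,b)$, i.e.~of rank $a$, degree $1$, and $\chi=a+b$. These sheaves satisfy $H^2(E)=\Hom(E,\O_S)^*=0$. We need two observations.
\begin{itemize}
\item[(i)] A torsion free sheaf of degree $1$ is $\mu$-stable if and only if all its non-zero torsion free quotients have positive degree.
\item[(ii)] A torsion free sheaf $Q$ which is generically generated by global sections is trivial or has positive degree.
\end{itemize}
The first is immediate from the definition of $\mu$-stability. For the second, choose an injection $\O_S^{\oplus\rk Q}\subset Q$. If $\deg Q\leq0$, its cokernel has finite length, so $Q$ is contained in its double dual $\O_S^{\oplus\rk Q}$ and is trivial.

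Let $V\subset H^0(E)$ be a subspace. Taking the derived dual of the evaluation map, we define $F$ by the exact triangle
\begin{equation}\label{triangle}
E^\vee\longrightarrow V^*\otimes\O_S\longrightarrow F.
\end{equation}

\begin{lemma}\label{dual}
Let $E\in M(a,b)$ and $s:=\dim V>\max(a,b)$. Then $F\in M(s-a,s-b)$, the map $V^*\to H^0(F)$ is injective, and $h^1(F)=h^0(E)-s$. The same construction applied to $(F,V^*)$ returns $(E,V)$.
\end{lemma}

\begin{proof}
The image of $V\otimes\O_S\to E$ has more sections than its rank, so it has positive degree by (ii). By stability it has rank $a$ and degree $1$. Hence, outside a finite set, $E$ is locally free and generated by $V$.

Since $E$ has a two-term locally free resolution, $F$ is locally a complex of free modules in degrees $-1,0$. Outside the finite set, it is a vector bundle generated by $V^*$. So the differential is injective, and $F$ is a sheaf of projective dimension $\leq1$. Such a sheaf has no non-zero subsheaf of finite length, so $F$ is torsion free. Its Mukai vector is $s(1,0,1)-(a,-L,b)$.

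By Serre duality $H^i(E^\vee)=H^{2-i}(E)^*$. The cohomology sequence of \eqref{triangle} therefore gives $V^*\subset H^0(F)$ and
$$
0\to H^1(F)\to H^0(E)^*\to V^*\to H^2(F)\to0.
$$
The middle map is surjective, so $h^1(F)=h^0(E)-s$ and $\Hom(F,\O_S)=H^2(F)^*=0$. Thus non-zero torsion free quotients of $F$ are generically generated by sections and non-trivial. By (i) and (ii), $F$ is $\mu$-stable. The last claim follows by dualizing \eqref{triangle}.
\end{proof}

\begin{proposition}\label{swap}
For all $a,b\geq1$, we have $e(M(a,b))=e(M(b,a))$.
\end{proposition}

\begin{proof}
Let $M_j(a,b)\subset M(a,b)$ be the reduced, locally closed stratum where $h^1=j$, or equivalently $h^0=a+b+j$. Lemma \ref{dual} with $V=H^0(E)$ defines a map
$$
M_j(a,b)\longrightarrow M_0(b+j,a+j).
$$
Applying the lemma in the opposite direction gives a bijection from $\Gr(a+b+j,H^0(F))$ to the fibre over $F$, where $h^0(F)=a+b+2j$. Both maps are morphisms, since universal sheaves exist \'etale locally and the formation of \eqref{triangle} in families commutes with base change. Hence
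$$
e(M_j(a,b))=\binom{a+b+2j}{j}\,e(M_0(b+j,a+j)).
$$
The case $j=0$ says that $e(M_0(a,b))$ is symmetric in $a,b$. The right hand side is therefore symmetric for every $j$. Now sum over $j$.
\end{proof}

\subsection{Partition functions}

\begin{proof}[Proof of Theorem \ref{main}]
The case $w=0$ is \eqref{TT}. Let $w\neq0$ and $d\equiv1+w^2/2\bmod r$. By Section \ref{sec:tw}, the moduli space of sheaves underlying $\VW_w(d)$ is $M:=M_Y^H(d)$ for an admissible triple $(S,H,Y)$. By \eqref{trace}, $M$ is smooth of dimension $2d$. In particular it is empty for $d<0$.

As $K_S$ is trivial, a Higgs field is an endomorphism, so it preserves the Harder-Narasimhan filtration. The sheaf underlying a semistable Higgs pair is therefore semistable, hence stable, and has no non-zero trace-free endomorphism. So the Higgs moduli space is $M$ itself. The obstruction bundle of its symmetric obstruction theory is $T_M^*$ with non-zero $\C^*$-weight, and localization gives
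$$
\VW_w(d)=\int_Mc_{2d}(T_M^*)=e(M).
$$

Let $d\geq0$. Shrink $U$ so that Lemma \ref{deform} applies on it, and choose $t,L$ by Proposition \ref{lift}. By \eqref{untwist} and \eqref{chamber},
$$
e(M)=e(M_{Y_t}^H(d))=e(M_{S_t}^H(L,d))=e(M_{S_t}^L(L,d)).
$$
Since $L$ lies on no wall, the last moduli space also comes from an admissible triple, now with polarization $L$. We apply Lemma \ref{deform} to this triple and move to a very general nearby surface $S'$. As $L$ is primitive, $\Pic(S')=\Z L$. By \eqref{untwist}, the moduli space on $S'$ is $M(r,1)$, because the Mukai vector $(r,L,b)$ satisfies $L^2-2rb=2d-2$, so that $b=1$. Proposition \ref{swap} gives
$$
\VW_w(d)=e(M(r,1))=e(M(1,r))=e(\Hilb^d(S')).
$$
The last equality holds because $M(1,r)$ consists of the sheaves $I_Z\otimes L$ with $Z$ of length $\frac12L^2+1-r=d$.

By \eqref{Got}, $\sfZ_w(q)$ is thus the part of $\Delta(q^{1/r})^{-1}$ in which the exponent of $q^{1/r}$ is congruent to $w^2/2$ modulo $r$. Averaging over $r$th roots of unity extracts this part and gives the formula.
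\end{proof}

\subsection{$S$-duality}

What remains is the flux sum calculation of \cite{VW,LL} (see also \cite{GK,JK}), which we include for completeness.

\begin{proof}[Proof of Theorem \ref{Sdual}]
For $0<j<r$, define $0<j'<r$ by $jj'\equiv-1\bmod r$. The substitution $w\mapsto w-j'c_1$ gives
$$
\sum_w\zeta^{w\cdot c_1-jw^2/2}=\zeta^{-j'c_1^2/2}\sum_w\zeta^{-jw^2/2}.
$$
The last sum factors over the summands of $\Lambda$, which are three hyperbolic planes and two copies of $E_8(-1)$. Each hyperbolic plane contributes $\sum_{x,y}\zeta^{-jxy}=r$. The factor of $E_8(-1)$ has absolute value $r^4$ by unimodularity, and it is real. This is clear for $r=2$. For odd $r$, diagonalizing the form writes it as a product of eight quadratic Gauss sums, which are all real or all imaginary. So the last sum equals $r^3(\pm r^4)^2=r^{11}$.

View $\Delta$ as a function of $\tau$, and consider the holomorphic functions $\Phi_\infty:=\Delta(r\tau)^{-1}$ and $\Phi_j:=\Delta(\frac{\tau+j}r)^{-1}$. Since $\sum_w\zeta^{w\cdot c_1}=r^{22}\delta_{[c_1],0}$, Theorem \ref{main} yields
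\begin{align*}
\sfZ_{c_1}^{\SU(r)}&=r^{-3}\delta_{[c_1],0}\,\Phi_\infty+r^{-2}\Phi_0+r^{-2}\sum_{j=1}^{r-1}\zeta^{-jc_1^2/2}\,\Phi_j,\\
\sfZ_{c_1}^{\SU(r)/\Z_r}&=r^{21}\delta_{[c_1],0}\,\Phi_0+r^{-2}\Phi_\infty+r^{10}\sum_{j=1}^{r-1}\zeta^{-jc_1^2/2}\,\Phi_{j'}.
\end{align*}
As $\Delta$ is modular of weight $12$, the operator $\Phi(\tau)\mapsto(r\tau)^{12}\Phi(-1/\tau)$ acts by
$$
\Phi_\infty\mapsto r^{24}\Phi_0,\qquad\Phi_0\mapsto\Phi_\infty,\qquad\Phi_j\mapsto r^{12}\Phi_{j'}\quad(0<j<r).
$$
For the third rule, apply $\left(\begin{smallmatrix}j&-(jj'+1)/r\\ r&-j'\end{smallmatrix}\right)\in\mathrm{SL}(2,\Z)$ to $\frac{\tau+j'}r$. The operator therefore takes the first partition function to the second, term by term.
\end{proof}

\end{document}
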